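\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{\bf Generalized Kasner Inequalities in Modified Brans--Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the modified Brans--Dicke theory (MBDT), the matter and the scalar
potential of a four--dimensional ($4D$) universe are induced from a
vacuum $5D$ Brans--Dicke (BD) space--time. For the generalized Bianchi
type~I metric, a separable power--law {\it ansatz} is known to give
generalized Kasner relations. We keep this metric, but let all the scale
factors and the scalar field depend arbitrarily on the time and the fifth
coordinate. For every coupling $\omega>-1$, we determine exactly which
late--time exponents are possible. The Kasner relations are replaced by two
inequalities, which every solution obeys, and all exponents obeying them
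occur. It follows that the growth exponent of the average scale factor has
a maximum $\beta_*(\omega)$, which we find in closed form. It always
exceeds one, changes its form at $\omega\simeq39.2$, and tends to
$2/3+1/\sqrt6$ for large $\omega$. For all $\omega>-4/3$, we also obtain an
explicit criterion for a smooth $4D$ history to be induced throughout its
lifetime, and we list all the induced power--law universes. They include an
open set of accelerating models whose matter obeys the weak energy
condition. Finally, an everlasting constant non--zero mean Hubble parameter
is possible if and only if $\omega\le-1$. For $\omega>-1$, we give the
optimal bound on the number of e--folds of such a phase.
\end{abstract}

\section{Introduction}

The induced--matter theory ({\bf IMT}) regards our universe as a
hypersurface in a Ricci--flat $5D$ space--time, and its matter as an effect
of the geometry~\cite{WP92}. The same idea has been applied with the BD
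theory as the underlying theory~\cite{ARB08,P1,P2}. In the resulting MBDT,
the reduction supplies a scalar potential as well as an energy--momentum
tensor ({\bf EMT}). A formulation in any dimension is given in
Ref.~\cite{RFM14}.

Rasouli, Farhoudi and Sepangi~\cite{RFS11} studied in this theory the
generalized Bianchi type~I metric
\begin{equation}\label{metric}
dS^2=-dt^2+\sum_{i=1}^3a_i^2(t,l)(dx^i)^2+h^2(t,l)\,dl^2,
\qquad \varphi=\varphi(t,l).
\end{equation}
They took $\varphi$, $a_i$ and $h$ to be $t^{p_0}$, $t^{p_i}$ and $t^{p_4}$
times powers of $l$, and found a class of solutions with
\begin{equation}\label{kasner}
\sum_{A=0}^4p_A=1,\qquad (\omega+1)p_0^2+\sum_{m=1}^4p_m^2=1 .
\end{equation}
They derived its induced potential and its barotropic equation of state,
and observed that it admits no constant mean Hubble parameter. This class
was examined further in Refs.~\cite{R14,AH22}. Locally rotationally
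symmetric solutions that depend only on the time, including exponential
ones, were obtained in Ref.~\cite{RM19}, and self--similar anisotropic
solutions of the IMT in Ref.~\cite{P08}. Each of these works prescribes the
dependence on the fifth coordinate. Hence, they do not decide which
properties belong to the model (\ref{metric}) and which to the {\it ansatz}.
Nor does the BD version of the Campbell--Magaard theorem~\cite{ADLR03},
which is local, needs analytic data and does not give the form
(\ref{metric}).

In this work we make no assumption on the functions in (\ref{metric}) other
than smoothness and positivity. Our main result is that, for $\omega>-1$,
the possible late--time exponents are exactly those which satisfy
\begin{align}
&(\omega+1)p_0^2+\sum_{m=1}^4p_m^2\le\sum_{A=0}^4p_A,\label{K1}\\
&P\le N\qquad{\rm or}\qquad (P-N)(P-1)\le(N-1)\,p_4(1-p_4),\label{K2}
\end{align}
where
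\[
P\equiv p_0+p_1+p_2+p_3,\qquad N\equiv\frac{3\omega+4}{\omega+1}.
\]
Relations (\ref{kasner}) describe a three--dimensional part of the boundary
of this five--dimensional region.

Some of our tools are well known. The reduction to linear wave equations
goes back to Einstein and Rosen~\cite{ER37}. Anderson~\cite{A04} suggested
exploiting the two--dimensional character of the embedding problem for
homogeneous cosmologies. Inequality (\ref{K1}) comes from the weighted
Raychaudhuri equation, which has been used for singularity theorems in
Refs.~\cite{C10,W13,GW14}. For compact extra dimensions, energy conditions
give related bounds on power laws~\cite{RT19} and on the number of
e--folds~\cite{W08}. To our knowledge, inequality (\ref{K2}), the
sufficiency of the pair (\ref{K1})--(\ref{K2}) and the criterion on which
that sufficiency rests are new.

Section~2 recalls the MBDT. In Section~3, we reduce the field equations to
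three equations on one hypersurface, rebuild the bulk from them, and derive
the criterion and the Kasner inequalities. In Section~4, we classify the
power--law universes, give their induced matter, and find the limits on
accelerated expansion. Section~5 contains the conclusions.

\section{Reduction of The Vacuum $5D$ BD Theory}

We assume throughout that $\omega>-4/3$, so that the scalar field is not a
ghost in five dimensions. The vacuum field equations are
\begin{equation}\label{5d}
R^{(5)}_{AB}=\frac{\omega}{\varphi^2}\nabla_A\varphi\nabla_B\varphi
+\frac1\varphi\nabla_A\nabla_B\varphi,\qquad \nabla^A\nabla_A\varphi=0 .
\end{equation}
We call a hypersurface $l={\rm constant}$ a {\it leaf}, and denote its
covariant derivative by $D_\alpha$. According to Ref.~\cite{P2}, the $4D$ BD
equations hold on each leaf with an induced EMT and an induced potential.
They can be written as
\begin{align}
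G^{(4)}_{\alpha\beta}&=\frac{8\pi}{\varphi}T_{\alpha\beta}
+\frac{\omega}{\varphi^2}\Big[D_\alpha\varphi D_\beta\varphi
-\frac12g_{\alpha\beta}(D\varphi)^2\Big]
+\frac1\varphi\Big[D_\alpha D_\beta\varphi
-g_{\alpha\beta}\Big(D^2\varphi+\frac V2\Big)\Big],\label{4d1}\\
\frac{dV}{d\varphi}&=R^{(4)}+2\omega\frac{D^2\varphi}{\varphi}
-\omega\frac{(D\varphi)^2}{\varphi^2}.\label{4d2}
\end{align}
Here the trace of (\ref{4d1}) has been used to remove the EMT from the
scalar equation. Thus, on any time interval where $\dot\varphi\ne0$, the
metric and the scalar field of the leaf determine $V$ and $T_{\alpha\beta}$
up to one integration constant. The problem is therefore to find which
metrics and scalar fields a leaf can carry.

We collect these into the vector
\[
u\equiv(\ln\varphi,\ \ln a_1,\ \ln a_2,\ \ln a_3),
\]
and call a smooth function $u(t)$ on an open interval $I$ a {\it history}.
A history is {\it induced} if it is the restriction to $l=0$ of a smooth
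solution of (\ref{5d}) of the form (\ref{metric}), with $\varphi$, $a_i$
and $h$ positive, defined on a neighborhood of the whole of $I\times\{0\}$.

\section{Generalized Bianchi Type~I Metric Without Separation of Variables}

\subsection{Field Equations on a Leaf}

For ${\bf x},{\bf y}\in\mathbb R^4$, define
\[
\tr{\bf x}\equiv x_0+x_1+x_2+x_3,\qquad
\langle{\bf x},{\bf y}\rangle\equiv(\omega+1)x_0y_0+\sum_{i=1}^3x_iy_i,
\]
and put
\[
\nu\equiv\frac{\omega+1}{3\omega+4}<\frac13,\qquad
\mu\equiv\sqrt{1-\nu},\qquad
{\bf e}\equiv\frac{(1,\ \omega+1,\ \omega+1,\ \omega+1)}{3\omega+4}.
\]
Then $\tr{\bf e}=1$ and $\langle{\bf e},{\bf x}\rangle=\nu\tr{\bf x}$. In
terms of the traceless part $\hat{\bf x}\equiv{\bf x}-(\tr{\bf x}){\bf e}$,
one has
\begin{equation}\label{split}
\langle{\bf x},{\bf y}\rangle=\nu\tr{\bf x}\tr{\bf y}
+\langle\hat{\bf x},\hat{\bf y}\rangle,\qquad
|\hat{\bf x}|^2\equiv\langle\hat{\bf x},\hat{\bf x}\rangle
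=\Big(\omega+\frac43\Big)\hat x_0^2+\sum_{i=1}^3(x_i-\bar x)^2,
\end{equation}
where $\bar x\equiv(x_1+x_2+x_3)/3=\nu\tr{\bf x}-\hat x_0/3$. Hence, the
traceless vectors form a three--dimensional Euclidean space.

Let $g_{ab}$ be the metric of the $(t,l)$ plane, $\nabla_a$ its covariant
derivative and $Kg_{ab}$ its Ricci tensor, so that $K=\ddot h/h$. The
non--vanishing components of the $5D$ Ricci tensor are
\[
R^{(5)}_{ab}=Kg_{ab}-\sum_i\frac{\nabla_a\nabla_ba_i}{a_i},\qquad
R^{(5)i}{}_i=-\nabla^a\nabla_au_i-\nabla^au_i\nabla_a(u_1+u_2+u_3),
\]
with no sum in the second formula. With $W\equiv\varphi a_1a_2a_3$,
Eqs.~(\ref{5d}) are therefore equivalent to
\begin{align}
&\nabla^a(W\nabla_au)=0,\label{wave}\\
&E_{ab}\equiv\nabla_a\nabla_b\ln W+\langle\nabla_au,\nabla_bu\rangle
-Kg_{ab}=0 .\label{Eab}
\end{align}
The sum of the four equations (\ref{wave}) is $\nabla^a\nabla_aW=0$.

On a leaf, we write
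\[
v\equiv\dot u,\qquad k\equiv\frac{\partial_lu}{h},\qquad
\theta\equiv\tr v=\frac{\dot W}{W},\qquad\kappa\equiv\tr k,\qquad
\Sigma\equiv|\hat v| .
\]
By (\ref{split}), $\Sigma$ combines the usual shear with a contribution of
the scalar field. The lines of constant $l$ are geodesics, and their unit
normal $\partial_\perp=h^{-1}\partial_l$ is parallel along them. Thus, the
$tt$ and $t\!\perp$ components of $\nabla_a\nabla_b\ln W$ are $\dot\theta$
and $\dot\kappa$. The wave equation for $W$ gives
$\dot\theta+\theta^2-\kappa^2$ for the $\perp\perp$ component. The
equations $E_{tt}=0$, $E_{t\perp}=0$ and $E_{tt}+E_{\perp\perp}=0$ then read
\begin{align}
&\ddot h+(\dot\theta+\nu\theta^2+\Sigma^2)h=0,\label{A}\\
&\dot\kappa+\nu\theta\kappa+\langle\hat v,\hat k\rangle=0,\label{B}\\
&\mu^2\kappa^2-|\hat k|^2=F,\qquad
F\equiv2\dot\theta+(1+\nu)\theta^2+\Sigma^2 .\label{C}
\end{align}
Note that $F$ and the coefficient in (\ref{A}) depend only on the history.

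\subsection{Reconstruction of The Bulk}\label{sec:bulk}

We now show that these three equations are also sufficient. Suppose that
smooth functions $u(t)$, $k(t)$ and $h(t)>0$ satisfy
(\ref{A})--(\ref{C}) on $I$. We look for a solution with the
two--dimensional metric $e^{2\lambda}(-dT^2+dX^2)$, in which the leaf is
$X=0$, $T=t$. In two dimensions $X$ may serve as the evolution variable of
a wave equation, so no analyticity is needed.

First, solve $W_{TT}=W_{XX}$ with $W=e^{\tr u}$ and $W_X=\kappa W$ at
$X=0$. Each point of $I$ is the center of an open characteristic diamond on
which $W>0$. On such a diamond, solve the linear equation
$(Wu_T)_T=(Wu_X)_X$ with the given $u$ and with $u_X=k$ at $X=0$. Both
$\tr u$ and $\ln W$ solve this equation with the same data, so
$W=e^{\tr u}$ throughout. Next, as
$K=e^{-2\lambda}(\lambda_{TT}-\lambda_{XX})$, the equation $E^a{}_a=0$ is a
flat wave equation for $\lambda$ with a known source. Solve it with
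$\lambda=\lambda_X=0$ at $X=0$, which makes this line a geodesic with
proper time $T$. By uniqueness, the solutions on different diamonds agree
on their overlaps.

It remains to check the traceless part of (\ref{Eab}). For any function
$f$, one has $\nabla^a\nabla_a\nabla_bf=\nabla_b\nabla^a\nabla_af+K\nabla_bf$.
Together with (\ref{wave}), this gives
\[
\nabla^a(WE_{ab})=\tfrac12W\nabla_bE^a{}_a=0 .
\]
In the null coordinates $T\pm X$, it reads $\partial_\mp(WE_{\pm\pm})=0$.
Equations (\ref{B}) and (\ref{C}) say that $E_{\pm\pm}=0$ at $X=0$. Hence,
$E_{ab}$ vanishes on each diamond.

Finally, fix $t_0\in I$. Take a spacelike curve through $(t_0,0)$, with
parameter $l$ and with tangent $h(t_0)\partial_X$ at $l=0$. Choose its
geodesic curvature so that its future unit normal has covariant derivative
$\dot h(t_0)\partial_X$ there. Let $\Gamma(t,l)$ be the point at proper
time $t-t_0$ on the normal geodesic labeled by $l$. Since $E_{tt}=0$, the
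Jacobi equation along $X=0$ is (\ref{A}), and so
$\partial_l\Gamma(t,0)=h(t)\partial_X\neq0$. Thus, $\Gamma$ is a local
diffeomorphism on a neighborhood of $I\times\{0\}$. By the Gauss lemma, the
solution pulled back by $\Gamma$ has the form (\ref{metric}).

Therefore, {\it a history is induced if and only if (\ref{A}) has a
positive solution on $I$ and (\ref{B})--(\ref{C}) have a smooth solution
$k$ on $I$. Any positive solution of (\ref{A}) can then serve as $h(t,0)$.}

\subsection{Criterion for Induced Histories}

The unknown $k$ can be eliminated. Fix $t_0\in I$ and define, from the
history alone,
\begin{equation}\label{psi}
s(t)\equiv\mu\Big|\int_{t_0}^t\Sigma\,dt\Big|,\qquad
\psi\equiv W^{2\nu}Fe^{-2s},\qquad\psi_+\equiv\max(\psi,0).
\end{equation}
The relevant conditions turn out to be
\begin{equation}\label{crit}
\sup_I\psi_+<\infty,\qquad\int_I\psi_+\Sigma\,dt<\infty .
\end{equation}
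With $Y\equiv\mu W^\nu\kappa$, Eqs.~(\ref{B}) and (\ref{C}) become
\begin{equation}\label{Y}
\dot Y=-\mu W^\nu\langle\hat v,\hat k\rangle,\qquad
W^{2\nu}|\hat k|^2=Y^2-W^{2\nu}F .
\end{equation}
We give the estimates for $t>t_0$. Those for $t<t_0$ follow by time
reversal.

Suppose first that a solution exists, and put $z\equiv Ye^{-s}$. Then
$z^2\ge\psi$, and
\[
\frac{d(z^2)}{dt}\le\mu\Sigma\Big(2|z|\sqrt{z^2-\psi}-2z^2\Big)
\le-\mu\Sigma\psi .
\]
If $F\ge0$ from some time $t_1>t_0$ on, integration gives
$\psi(t)+\mu\int_{t_1}^t\psi\Sigma\,dt\le z^2(t_1)$, and (\ref{crit}) holds
at the future end of $I$. If $F\le0$ near that end, it holds there
trivially.

Conversely, assume (\ref{crit}). Choose a continuous $\delta(t)>0$ with
$\int_I\delta\,(1+\sqrt{|\psi|})\,dt<\infty$. A curve in three dimensions
can be perturbed so as to miss a point. Hence, there is a smooth, traceless
and nowhere vanishing $\tilde v(t)$ with $|\tilde v-\hat v|<\delta/(2\mu)$.
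Outside a compact neighborhood of $t_0$, set
${\bf n}=-{\rm sgn}(t-t_0)\,\tilde v/|\tilde v|$, and extend ${\bf n}$ across
that neighborhood as a smooth traceless unit vector. After enlarging
$\delta$ on a compact set, we have on all of $I$
\[
-\mu\,{\rm sgn}(t-t_0)\langle\hat v,{\bf n}\rangle\ge\mu\Sigma-\delta .
\]
Taking $\hat k=W^{-\nu}\sqrt{Y^2-W^{2\nu}F}\;{\bf n}$ reduces (\ref{Y}) to
\begin{equation}\label{Yode}
\dot Y=-\mu\langle\hat v,{\bf n}\rangle\sqrt{Y^2-W^{2\nu}F}.
\end{equation}
As long as $z>z_1\equiv(1+\sup\psi_+)^{1/2}$, this equation is smooth. In
that range
$z-\psi_+/z\le\sqrt{z^2-\psi}\le z+\sqrt{|\psi|}$, and therefore
\[
\frac{\dot z}{z}\ge-\mu\Sigma\psi_+-\delta\big(1+\sqrt{|\psi|}\big).
\]
The right hand side is integrable. Thus, $z$ stays above $2z_1$ if $Y(t_0)$
is large enough. Also, $Y$ cannot diverge inside $I$, since the right hand
side of (\ref{Yode}) grows at most linearly in $Y$. This gives a smooth $k$
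on the whole of $I$, and we have shown the following.

\medskip\noindent{\bf Result 1.} {\it Let $\omega>-4/3$. A history is
induced if (\ref{A}) has a positive solution on $I$ and (\ref{crit}) holds.
The first condition is always necessary. The second is necessary whenever
$F$ does not change sign near either end of $I$.}

\subsection{Generalized Kasner Inequalities}\label{sec:kasner}

In this subsection $\omega>-1$, so that $0<\nu=1/N<1/3$. Consider any
solution, and any leaf of it which extends to $t=\infty$. We define its
{\it late--time exponents} $(p,p_4)$, with $p=(p_0,\dots,p_3)$, as the limit
points of
\[
\frac{(u,\ \ln h)}{\tau},\qquad\tau\equiv\ln t\to\infty .
\]
No convergence, monotonicity or sign of $F$ is assumed. A shift of $t$ and
constant rescalings do not alter the limit points. We may thus suppose that
the leaf contains $t\ge1$, with $u(1)=0$ and $h(1)=1$.

Put $H_4\equiv\dot h/h$ and $\Xi\equiv\theta+H_4$. Equation (\ref{A}) is the
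Raychaudhuri equation
\begin{equation}\label{ray}
\dot\Xi=-\nu\theta^2-H_4^2-\Sigma^2\le-\frac{\Xi^2}{N+1}.
\end{equation}
A negative $\Xi$ would diverge in a finite time, so $\Xi\ge0$. Multiplying
by $t$ and integrating by parts gives
\[
\int_1^tt\,(\nu\theta^2+H_4^2+\Sigma^2)\,dt\le\ln(Wh)+\Xi(1).
\]
With $J(t)\equiv\int_1^tt\,\Sigma^2dt$, the Cauchy--Schwarz inequality yields
\[
\nu\Big(\frac{\ln W}{\tau}\Big)^2+\Big(\frac{\ln h}{\tau}\Big)^2+\frac J\tau
\le\frac{\ln W+\ln h+\Xi(1)}{\tau},\qquad
\frac{|\hat u|^2}{\tau^2}\le\frac J\tau .
\]
Hence, $(u,\ln h,J)/\tau$ is bounded at late times. Each of its limit
points $(p,p_4,\varsigma^2)$, with $\varsigma\ge0$, obeys
\begin{equation}\label{first}
|\hat p|\le\varsigma\le\Delta,\qquad
\Delta\equiv\sqrt{P+p_4-\nu P^2-p_4^2}\,.
\end{equation}
By (\ref{split}), the inequality $|\hat p|^2\le\Delta^2$ is (\ref{K1}).

The second inequality comes from the constraints (\ref{B}) and (\ref{C}).
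We claim that, for each $b>0$, there is a constant $C$ such that at late
times
\begin{equation}\label{claim}
\nu\ln W\le\Big(1+\frac{\mu^2}{2b}\Big)\tau+\frac b2J+C .
\end{equation}
To prove it, write (\ref{C}) as
\begin{equation}\label{thetadot}
\dot\theta=-\nu\theta^2+\frac{\mu^2}{2}(\kappa^2-\theta^2)
-\frac12\big(\Sigma^2+|\hat k|^2\big).
\end{equation}
Together with (\ref{B}), this gives for $\theta_\pm\equiv\theta\pm\kappa$
\[
\dot\theta_\pm=-\Big(\nu\theta+\frac{\mu^2}{2}\theta_\mp\Big)\theta_\pm
-\frac12|\hat v\pm\hat k|^2 .
\]
Thus, each of $\theta_\pm$ remains negative once it has become negative,
and there are only two cases at late times. In the first, $\theta_\pm$ are
both negative or both non--negative. Then $\theta^2\ge\kappa^2$, so $W^\nu$
is concave by (\ref{thetadot}). It grows at most linearly, and
(\ref{claim}) follows.

In the second case exactly one of $\theta_\pm$ is negative, so that
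$\kappa\neq0$ and $|\theta|\le|\kappa|$. Introduce
\[
(x,\ y,\ \xi,\ m)\equiv bt\,(\theta,\ |\kappa|,\ \Sigma,\ |\hat k|),
\qquad{\cal D}\equiv bt\frac{d}{dt}.
\]
Then $|x|\le y$, and (\ref{thetadot}) and (\ref{B}) give
\begin{equation}\label{xy}
{\cal D}x=(b-\nu x)x+\frac{\mu^2}{2}(y^2-x^2)-\frac{\xi^2+m^2}{2},\qquad
{\cal D}y\le(b-\nu x)y+\xi m .
\end{equation}
Let $c\equiv(b+2\mu^2)/(2\nu)$, which exceeds $2$ because $\mu^2\ge2\nu$.
Define
\[
M\equiv\frac12\Big(y+\sqrt{y^2+8(x+c)}\Big),\qquad
L\equiv\ln M+\frac yM+\frac{x+c}{M^2}.
\]
Since $(y-4)^2<y^2+8(x+c)\le(y+\sqrt{8c})^2$, the function $M$ is smooth
and satisfies
\begin{equation}\label{M}
M^2=yM+2(x+c),\qquad M>2,\qquad(M-y)^2\le2c .
\end{equation}
It follows that $L=\ln M+\frac12+y/(2M)>0$. The first relation in (\ref{M})
also says that the expression defining $L$ is stationary with respect to
$M$. Hence, ${\cal D}L={\cal D}y/M+{\cal D}x/M^2$. Inserting (\ref{xy}) and
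using $\xi m/M-m^2/(2M^2)\le\xi^2/2$, we get
\[
{\cal D}L\le b-\nu x+\frac{\mu^2}{2}+\frac{\xi^2}{2}+\frac{\cal R}{M^2},
\qquad
{\cal R}\equiv-(b-\nu x)(x+2c)+\frac{\mu^2}{2}(y^2-M^2-x^2).
\]
Now $y^2-M^2=(M-y)^2-4(x+c)$, and our choice of $c$ cancels the terms
linear in $x$. By (\ref{M}), this leaves
\[
{\cal R}=-\frac{1-3\nu}{2}x^2-2c\,(b+\mu^2)+\frac{\mu^2}{2}(M-y)^2<0 .
\]
Therefore,
\[
\dot L\le\Big(1+\frac{\mu^2}{2b}\Big)\frac1t-\nu\theta+\frac b2\,t\Sigma^2 .
\]
Integrating and using $L>0$ proves (\ref{claim}).

Divide (\ref{claim}) by $\tau$, pass to a limit point and take the infimum
over $b$. This gives $\nu P\le1+\mu\varsigma$, and so, by (\ref{first}),
\begin{equation}\label{second}
\nu P\le1+\mu\Delta .
\end{equation}
For $P\le N$ this is automatic. For $P>N$, squaring and using
$\Delta^2=p_4(1-p_4)-P(\nu P-1)$ turns it into
$(\nu P-1)(P-1)\le\mu^2p_4(1-p_4)$. Thus, (\ref{second}) is (\ref{K2}).

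Let us now prove the converse. Take any $(p,p_4)$ which obeys
$|\hat p|\le\Delta$ and (\ref{second}). There is a smooth periodic traceless
unit vector ${\bf n}(\tau)$ such that $\Delta\,{\bf n}$ has mean value
$\hat p$. If $|\hat p|=\Delta$, a constant vector will do. Otherwise,
identify a plane containing $\hat p$ with $\mathbb C$ and take
\[
{\bf n}=\frac{e^{i\tau}+z_0}{1+\bar z_0e^{i\tau}},\qquad
z_0=\frac{\hat p}{\Delta}.
\]
Put $\epsilon=0$ if (\ref{second}) is strict, and $\epsilon=\tau^{-1/2}$ if
it is an equality. Define a history for $t>t_1$, with $t_1$ large, by
\[
t\theta=P-\epsilon,\qquad t\hat v=\Delta_\epsilon\,{\bf n}(\tau),\qquad
\Delta_\epsilon^2\equiv\Delta^2+(2\nu P-1)\epsilon-\nu\epsilon^2
+\frac{d\epsilon}{d\tau}.
\]
In the case of equality $2\nu P-1\ge1$, so $\Delta_\epsilon$ is smooth and
larger than $\Delta$ for $t\ge t_1$. In both cases $u/\tau\to p$, and
substitution gives
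\[
t^2(\dot\theta+\nu\theta^2+\Sigma^2)=p_4(1-p_4).
\]
Hence, $h=t^{p_4}$ solves (\ref{A}). Moreover, $t^2F$ and $t\Sigma$ are
bounded, and
\[
|\psi|\le C\exp\Big[2(\nu P-1-\mu\Delta)\tau-2\nu\int\epsilon\,d\tau\Big].
\]
This is bounded and integrable in $\tau$ in both cases, so (\ref{crit})
holds and the history is induced. We have obtained our main result.

\medskip\noindent{\bf Result 2.} {\it Let $\omega>-1$. For every solution
of the form (\ref{metric}), and on every leaf that extends to $t=\infty$,
the vector $(u,\ln h)/\ln t$ is bounded at late times, and all its limit
points satisfy (\ref{K1}) and (\ref{K2}). Conversely, every $(p,p_4)$
satisfying (\ref{K1}) and (\ref{K2}) is the limit of this vector on a leaf
of some solution.}

\begin{itemize}
\item Inequality (\ref{K2}) does not follow from (\ref{K1}). For example,
$\hat p=0$, $p_4=1/2$ and $P=[N+\sqrt{N(N+1)}]/2$ satisfy (\ref{K1}) and
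violate (\ref{K2}).
\item The proofs use only that $0<\nu\le1/3$ and that the traceless vectors
form a Euclidean space of dimension at least two. Hence, Result~2 holds for
any number $n\ge3$ of flat spatial directions, with $N=n+1/(\omega+1)$.
Deleting the component $u_0$ gives the same result for a Ricci--flat bulk,
i.e. for the IMT, with $N=n$.
\end{itemize}

\section{Reduced Cosmology on $4D$ Hypersurfaces}

We denote the average scale factor by $\alpha\equiv(a_1a_2a_3)^{1/3}$, the
mean Hubble parameter by $H\equiv\dot\alpha/\alpha$ and the deceleration
parameter by $q\equiv d(1/H)/dt-1$. The exponent of $\alpha$ is
$\beta\equiv(p_1+p_2+p_3)/3$.

\subsection{Power--Law Universes}

Let $\omega>-4/3$ and consider $u=p\ln t$ on $0<t<\infty$. Nothing is
assumed about the bulk away from the leaf. Put
\[
Q\equiv\langle p,p\rangle=(\omega+1)p_0^2+p_1^2+p_2^2+p_3^2,\qquad
F_0\equiv Q-1+(P-1)^2 .
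\]
Equation (\ref{A}) is the Euler equation $t^2\ddot h+(Q-P)h=0$, which has a
positive solution if and only if $Q-P\le1/4$. Also, $F=F_0/t^2$ has a fixed
sign, and with $t_0=1$
\[
\psi=F_0\exp\big[2(\nu P-1)\tau-2\mu|\hat p|\,|\tau|\big].
\]
Thus, (\ref{crit}) holds in exactly three cases: $F_0\le0$;
$|\nu P-1|<\mu|\hat p|$; and $\hat p=0$ with $\nu P=1$. Using the identity
$\mu^2|\hat p|^2-(\nu P-1)^2=\mu^2(Q-1)-\nu(P-1)^2$, Result~1 gives the
complete list.

\medskip\noindent{\bf Result 3.} {\it The universe $\varphi=t^{p_0}$,
$a_i=t^{p_i}$, $0<t<\infty$, is induced if and only if $Q\le P+1/4$ and at
least one of the following holds:}
\begin{equation}\label{classes}
\begin{array}{rl}
{\rm (i)}&Q\le1-(P-1)^2,\\[1mm]
{\rm (ii)}&Q>1+\dfrac{\omega+1}{2\omega+3}(P-1)^2,\\[3mm]
{\rm (iii)}&(\omega+1)p_0=p_1=p_2=p_3=1 .
\end{array}
\end{equation}

\begin{itemize}
\item The {\it ansatz} of Ref.~\cite{RFS11} reaches only two quadrics in
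this four--dimensional set. Indeed, (\ref{A}) gives $Q-P=p_4(1-p_4)$. If
$p_4=1$, then $Q=P$. If $p_4\neq1$, the $t$ and $l$ derivatives in
(\ref{wave}) carry different powers of $t$, so $p=0$ or $P+p_4=1$. In either
case $Q=1-(P-1)^2$. Thus, the Kasner class (\ref{kasner}) is the case of
equality in (i).
\end{itemize}

\subsubsection{Induced Potential and Matter}

For $p_0\ne0,2$, and with the integration constant set to zero,
Eqs.~(\ref{4d2}) and (\ref{4d1}) give the potential, the energy density
$\rho$ and the directional pressures $\Pi_i$ as
\begin{align}
V&=\frac{p_0}{p_0-2}\big[F_0-2(\omega+1)p_0(P-1)\big]\varphi^{(p_0-2)/p_0},
\nonumber\\
16\pi\rho&=(P^2-Q)\,t^{p_0-2}-V,\label{matter}\\
8\pi(\rho+\Pi_i)&=\big[P-Q+(P-1)p_i\big]t^{p_0-2}.\nonumber
\end{align}
For $F_0=0$ and $p_4=1-P$, these reduce to the expressions of
Ref.~\cite{RFS11}.

At $p=(0,1,1,1)$ one has $P=Q=3$. This point satisfies $Q<P+1/4$ and
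(ii) for every $\omega>-4/3$. As $p$ approaches it, the coefficients of
$t^{p_0-2}$ in $16\pi\rho$ and $8\pi(\rho+\Pi_i)$ tend to $6$ and $2$.
Hence, the nearby points with $p_0\neq0$ and $\beta>1$ form an open set of
induced universes that accelerate forever and obey the weak energy
condition. In contrast, for $\omega\ge-1$, relations (\ref{kasner}) imply
$3\beta^2\le1$.

\subsubsection{Solutions on a Slab}\label{sec:slab}

The neighborhood constructed in Section~\ref{sec:bulk} may narrow in $l$ as
$t\to\infty$. However, for the members of class (ii) with
\begin{equation}\label{slabcond}
P>1,\qquad0<Q-P<1/4,
\end{equation}
we can give the bulk explicitly and show that a whole interval of leaves
lasts forever. Here $F_0>0$, and (\ref{B})--(\ref{C}) are solved by $k=r/t$
with
\[
r=S\Big[{\bf e}+\frac{1-\nu P}{|\hat p|^2}\,\hat p\Big],\qquad
S^2=\frac{F_0|\hat p|^2}{\mu^2|\hat p|^2-(1-\nu P)^2}.
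\]
These data are scale invariant. By uniqueness, so is the solution of
Section~\ref{sec:bulk}. In the coordinates $T=e^\chi\cosh\eta$ and
$X=e^\chi\sinh\eta$, it therefore has, for small $|\eta|$, the form
\[
g_{ab}dx^adx^b=e^{2\chi+2\Lambda(\eta)}(-d\chi^2+d\eta^2),\qquad
u=p\chi+U(\eta),\qquad W=e^{P\chi}B(\eta).
\]
Integrating (\ref{wave}) and $E_{\chi\eta}=0$ gives
\begin{gather*}
B=\cosh P\eta+\frac SP\sinh P\eta,\qquad
U=\frac pP\ln B+\Big(r-\frac SPp\Big)\int_0^\eta\frac{d\eta}{B},\\
P\Lambda=\langle p,U\rangle-\ln B .
\end{gather*}
This bulk is homothetic, like those of Ref.~\cite{P08}. At $\eta=0$ it has
$\Lambda=\Lambda_\eta=0$ and $\Lambda_{\eta\eta}=Q-P$.

A timelike geodesic of the $(\chi,\eta)$ plane, with rapidity $\zeta$ and
proper time $t$, obeys
\[
\frac{d\eta}{d\chi}=\tanh\zeta,\qquad
\frac{d\zeta}{d\chi}=-\Lambda_\eta-\tanh\zeta,\qquad
\frac{dt}{d\chi}=\frac{e^{\chi+\Lambda}}{\cosh\zeta}.
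\]
As $Q>P$, the point $\eta=\zeta=0$ is a linearly stable sink of the first
two equations. Start the geodesics normally from $\chi=0$, with $\eta=l$
and $t=1$. For small $|l|$, they exist for all $t\ge1$. Along them,
$(\eta,\zeta,te^{-\chi})$ stays uniformly close to $(0,0,1)$ and tends to
it. Hence, $-t^2K=t^2e^{-2\chi-2\Lambda}\Lambda_{\eta\eta}<1/4$. Initially
$\dot h/h=e^{-\Lambda(l)}>1/2$, so Sturm comparison of $\ddot h=Kh$ with the
equation for $\sqrt t$ shows that $h$ stays positive. We thus have a
solution (\ref{metric}) on a slab $t\ge1$, $|l|<l_1$, with
$u-p\ln t\to0$ on {\it every} leaf.

\subsection{The Fastest Late--Time Expansion}

Let $\omega>-1$. By (\ref{split}) and (\ref{first}), all late--time
exponents satisfy
\[
\beta=\nu P-\frac{\hat p_0}{3}\le\nu P+\gamma\Delta,\qquad
\gamma\equiv\frac{1}{\sqrt{9\omega+12}}=\sqrt{\frac13-\nu}\,.
\]
Equality holds when $p_1=p_2=p_3$, $\hat p_0\le0$ and $|\hat p|=\Delta$. At
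fixed $P$, the choice $p_4=1/2$ maximizes $\Delta$, which can only help in
(\ref{second}). Hence, we have to maximize $\nu P+\gamma\Delta$ on the half
ellipse
\[
N\Big(\nu P-\frac12\Big)^2+\Delta^2=\frac{N+1}{4},\qquad\Delta\ge0,
\]
subject to (\ref{second}).

On this curve, $\nu P+\gamma\Delta$ is a concave function of $P$. By the
Cauchy--Schwarz inequality, its unconstrained maximum is
$\frac12+\frac12\sqrt{(N+1)/3}$. It lies at a point $P_1>N/2$, where
\[
\Delta=\Delta_1\equiv\frac12\sqrt{\frac{4\omega+5}{(\omega+1)(3\omega+4)}} .
\]
Condition (\ref{second}) restricts the curve to $P\le P_2$, where
$\nu P_2=1+\mu\Delta_2$. Substitution in the ellipse gives
$\Delta_2^2+\mu\Delta_2=\nu/4$, that is, $\Delta_2=(1-\mu)/2$.

As $\Delta$ decreases for $P>N/2$, the point $P_1$ is allowed if and only if
$\Delta_1\ge\Delta_2$. Otherwise the maximum is at $P_2$. When $\omega$ runs
from $-1$ to $\infty$, $\Delta_1$ decreases from infinity to zero while
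$\Delta_2$ increases from zero. Thus, they are equal at a single value
$\omega_c\simeq39.2$, and the maximum is
\begin{equation}\label{betastar}
\beta_*=\begin{cases}
\dfrac12+\sqrt{\dfrac{4\omega+5}{12(\omega+1)}}
&\text{for }-1<\omega\le\omega_c,\\[4mm]
1+\dfrac12(1-\mu)(\mu+\gamma)&\text{for }\omega\ge\omega_c .
\end{cases}
\end{equation}

At the maximum, $\beta_*>1$ gives $1-\nu P<\gamma\Delta<\mu\Delta$. Lowering
$P$ slightly at fixed $\hat p$ therefore gives an isotropic power law of
class (ii) that satisfies (\ref{slabcond}). Together with Result~2 and
Section~\ref{sec:slab}, this proves the following.

\medskip\noindent{\bf Result 4.} {\it For $\omega>-1$, every leaf that
extends to $t=\infty$ has}
\[
\limsup_{t\to\infty}\frac{\ln\alpha}{\ln t}\le\beta_*(\omega),
\]
{\it and equality occurs. Exponents arbitrarily close to $\beta_*$ are
attained on all the leaves of a slab.}

\begin{itemize}
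\item It follows that an expanding leaf has $\limsup q\ge1/\beta_*-1$, since
otherwise two integrations would contradict Result~4.
\item For $\omega\to\infty$, one gets $\beta_*\to2/3+1/\sqrt6\simeq1.075$,
which corresponds to $q\simeq-0.07$. On the quadric $Q=P$, the same
maximization gives only $\beta\le\frac12+\frac12\sqrt{N/3}$, which tends to
one. Thus, an acceleration that survives at large $\omega$ is missed by the
separable {\it ansatz}.
\end{itemize}

\subsection{Constant Mean Hubble Parameter}

Suppose that $H$ is a positive constant for $t_1<t<t_2$, with any shear and
any scalar field. Let first $\omega>-1$, and put
$Z\equiv\dot\varphi/\varphi+H_4$. Equation (\ref{ray}) gives
\[
\dot Z\le-(\omega+1)\frac{\dot\varphi^2}{\varphi^2}-H_4^2-3H^2
\le-\frac{Z^2}{N-2}-3H^2 .
\]
With $\Omega\equiv H\sqrt{3/(N-2)}$, the angle $\arctan[Z/((N-2)\Omega)]$
decreases at least at the rate $\Omega$. Hence, $\Omega(t_2-t_1)\le\pi$,
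that is,
\begin{equation}\label{efolds}
H(t_2-t_1)\le\pi\sqrt{\frac{\omega+2}{3(\omega+1)}} .
\end{equation}
The functions $a_i=e^{Ht}$, $h=\cos\Omega t$ and
$\varphi=(\cos\Omega t)^{1/(\omega+1)}$ satisfy (\ref{A}) for
$|\Omega t|<\pi/2$. On any interval whose closure lies in this range,
(\ref{crit}) is automatic. Thus, the constant in (\ref{efolds}) cannot be
lowered.

For $-4/3<\omega\le-1$, take $a_i=e^{Ht}$ and $h=1$ on the whole real line,
with $t_0=0$ and the following scalar fields.
\begin{itemize}
\item For $\omega<-1$, let $\varphi=e^{ft}$ with $(\omega+1)f^2=-3H^2$. Then
$\theta$ is constant and $\langle v,v\rangle=0$, so (\ref{A}) holds and
$\Sigma^2=|\nu|\theta^2$. Since $v\ne0$, we have $\theta\ne0$ and
$\mu\Sigma>|\nu\theta|$. Hence,
$\psi=\theta^2\exp(2\nu\theta t-2\mu\Sigma|t|)$ satisfies (\ref{crit}).
\item For $\omega=-1$, let $\varphi=\exp(-3H^2t^2/2)$. Then $\nu=0$ and
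$\Sigma^2=3H^2=-\dot\theta$, so (\ref{A}) holds. As $F$ is a polynomial,
$\psi=Fe^{-2\Sigma|t|}$ satisfies (\ref{crit}).
\end{itemize}
The case $H<0$ follows by time reversal.

\medskip\noindent{\bf Result 5.} {\it Let $\omega>-4/3$. An everlasting
constant non--zero mean Hubble parameter can be induced if and only if
$\omega\le-1$. For $\omega>-1$, the optimal bound on the number of e--folds
of such a phase is (\ref{efolds}).}

\section{Conclusions}

We have studied the generalized Bianchi type~I model of the MBDT with
arbitrary dependence on the time and the fifth coordinate. The field
equations reduce to three equations on a leaf, from which a smooth bulk can
be rebuilt along the entire history. For $\omega>-1$, the generalized Kasner
relations are then replaced by the inequalities (\ref{K1}) and (\ref{K2}),
which describe the late--time exponents of all solutions exactly.

This shows which features of the Kasner class are due to its {\it ansatz}.
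The absence of acceleration for $\omega\ge-1$ is one of them, since
accelerating power laws that obey the weak energy condition exist for every
coupling. The exclusion of a permanently constant non--zero mean Hubble
parameter, on the other hand, holds for all solutions when $\omega>-1$.
For large $\omega$, such a phase lasts at most about
$\pi/\sqrt3\simeq1.8$ e--folds, and the deceleration parameter cannot settle
below about $-0.07$.

Three limits of these results should be noted. First, they concern the
metric (\ref{metric}), in which the extra dimension is spacelike and the
comoving observers fall freely in five dimensions. If $g_{00}$ may depend on
$l$, arbitrarily large exponents occur~\cite{P2}. Second, apart from the
slab solutions, the bulks that we construct are only neighborhoods of a
leaf. Third, we have not shown that (\ref{crit}) is necessary when $F$
changes sign infinitely often; Results~2--5 do not rely on that case.

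\end{document}
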